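\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\def \Z {\mathbb Z}

\title{The existence of strong Skolem starters of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong Skolem starter of $\Z_n$, $n=2q+1$, is a partition of $\{1,\ldots,2q\}$ into pairs whose differences are $1,\ldots,q$ and whose sums are distinct and nonzero modulo $n$. In 1991 Shalaby conjectured that one exists whenever $n\equiv 1,3\pmod 8$ and $n\geq 11$. This has been verified for small orders and for orders with suitable prime factors.

We prove the conjecture for all sufficiently large $n$. We also determine, for every $h$ and all sufficiently large $u$, when there is a cyclic strong frame starter of type $h^u$. Both results come from constructing systems of pairs relative to an arbitrary small set of excluded elements.
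\end{abstract}

\section{Introduction}
A \emph{starter} of an abelian group $G$ of odd order is a partition of $G\setminus\{0\}$ into pairs $\{a,b\}$ whose differences $\pm(a-b)$ cover each element of $G\setminus\{0\}$ exactly once. It is \emph{strong} if the sums $a+b$ are distinct and nonzero. Strong starters are a basic ingredient in the construction of Room squares; see \cite{Di07} for background.

Let $G=\Z_n$ with $n=2q+1$, and represent its nonzero elements by the integers $1,\ldots,2q$. A starter is a \emph{Skolem starter} if the differences of its pairs, computed in $\Z$, are $1,\ldots,q$. For instance,
\[
\{1,2\},\ \{7,9\},\ \{3,6\},\ \{4,8\},\ \{5,10\}
\]
is a strong Skolem starter of $\Z_{11}$. Skolem starters are equivalent to Skolem sequences of order $q$, so their spectrum is classical.

\begin{lemma}[\cite{Sk57}]\label{nec}
Let $n\geq 3$ be odd. There is a Skolem starter of $\Z_n$ if and only if $n\equiv 1,3\pmod 8$.
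\end{lemma}

The standard constructions of Skolem sequences use long runs of nested pairs, and all the pairs in a run have the same sum. They are therefore very far from being strong. Shalaby conjectured that the two properties can nevertheless be combined.

\begin{conj}[\cite{Sh91}]\label{shalaby}
There is a strong Skolem starter of $\Z_n$ for every $n\geq 11$ with $n\equiv 1,3\pmod 8$.
\end{conj}

The next theorem records the small cases and the first infinite family.

\begin{theorem}[\cite{OKS19,Sh91}]\label{known}
There is a strong Skolem starter of $\Z_n$, $n\geq 11$, in each of the following cases:
\begin{enumerate}
\item $n\equiv 1,3\pmod 8$ and $n\leq 57$;
\item every prime divisor $p$ of $n$ is greater than $3$, and the order of $2$ modulo $p$ is congruent to $2$ modulo $4$.
\end{enumerate}
\end{theorem}

The starters in the second case consist of pairs $\{x,2x\}$ and are called \emph{cardioidal}. Further families were obtained from products \cite{OKS21} and from cyclotomy \cite{Va20}. These constructions depend on the factorization of $n$. As far as we know, the conjecture has not been established for all large members of any congruence class.

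Without the Skolem property the existence problem is now closed. Horton \cite{Ho90} conjectured that $\Z_3$, $\Z_5$, $\Z_9$ and $\Z_3\times\Z_3$ are the only nontrivial abelian groups of odd order with no strong starter, and Wang, Feng, Liu and Sun \cite{WFLS26} have recently proved this. Their theorem does not imply Conjecture \ref{shalaby}, because a starter may realize the difference $d$ by two integers at distance $n-d$.

Our main result proves Conjecture \ref{shalaby} for all but finitely many orders, and shows that part of the starter may be prescribed.

\begin{theorem}\label{main}
There is an integer $n_0$ such that, for odd $n\geq n_0$, a strong Skolem starter of $\Z_n$ exists if and only if $n\equiv 1,3\pmod 8$. For these orders, any set of at most $10^{-9}n$ disjoint pairs in $\{1,\ldots,n-1\}$, with distinct differences smaller than $n/2$ and with distinct nonzero sums modulo $n$, is contained in a strong Skolem starter.
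\end{theorem}

We do not compute $n_0$. Thus the conjecture remains open for the finitely many orders below $n_0$ that the earlier constructions do not reach.

The same method applies to relative starters. Let $\Omega\subset \Z_n$ with $0\in\Omega=-\Omega$. A \emph{strong starter relative to $\Omega$} is a partition of $\Z_n\setminus\Omega$ into pairs whose differences cover each element of $\Z_n\setminus\Omega$ exactly once and whose sums are distinct and lie outside $\Omega$. For example, $\Omega$ may be the union of a partial spread. When $\Omega$ is the subgroup of order $h$ and index $u$, one speaks of a cyclic \emph{strong frame starter} of type $h^u$. These were studied by Dinitz and Stinson \cite{DiSt80}; see \cite{St22} for a more recent account of their existence problem.

\begin{theorem}\label{frame}
Let $n$ be sufficiently large, and let $\Omega\subset\Z_n$ satisfy $0\in\Omega=-\Omega$ and $|\Omega|\leq 10^{-9}n$. There is a strong starter relative to $\Omega$ if and only if one of the following holds:
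\begin{enumerate}
\item $n$ is odd;
\item $n$ is even, $n/2\in\Omega$, and the number of odd elements of $\Z_n\setminus\Omega$ is divisible by $4$.
\end{enumerate}
In particular, there is an integer $u_0$ such that, for all $h\geq 1$ and $u\geq u_0$, a cyclic strong frame starter of type $h^u$ exists if and only if $hu$ is odd, or $h\equiv 0\pmod 4$, or $h\equiv 2\pmod 4$ and $u\equiv 0,1\pmod 4$.
\end{theorem}

The necessity of these conditions is a standard parity argument. The case $h=1$ is contained in \cite{WFLS26}, where strong frame starters also appear.

Our proof has some features in common with the work of Chang, Traetta and Zhou \cite{CTZ25} on pyramidal Steiner triple systems. They construct difference families \emph{relative} to an excluded set, the union of a partial spread, and obtain their designs as unions of such families. In their direct constructions most differences come from triples of the shape $\{0,t,2t\}$, the columns of the simplest difference matrix. The remaining ones come from an extended Langford sequence, whose empty position can be chosen freely subject to parity. Our proof also involves relative systems, doubling, and an empty position that can be moved within its parity class.

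Our setting differs in two ways. Since $n$ may be prime, the excluded set cannot be a union of subgroups, and we allow it to be any small set. Since the usual Langford sequences have repeated sums, we move the empty position by switches, each made of two triples $\{0,t,2t\}$. We assemble the switches by the absorbing method \cite{RRS06}, in the form due to Montgomery \cite{Mo19}. M\"uyesser and Pokrovskiy \cite{MuPo25} developed this method for matching problems in groups. An interval has no translation symmetry, so here we also have to find a suitable fractional solution (Lemma \ref{base}).

Section \ref{sec:2} contains the definitions and the switches. The relative existence result, Theorem \ref{relative}, is proved in Section \ref{sec:3}, and Theorems \ref{main} and \ref{frame} are deduced from it in Section \ref{sec:4}.

\section{Preliminaries}\label{sec:2}
Throughout Sections \ref{sec:2} and \ref{sec:3}, $n$ is a sufficiently large integer of either parity. Asymptotic notation refers to $n\to\infty$, and implied constants are absolute.

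We work with three sets, regarded as pairwise disjoint: the set $I=\{1,\ldots,n\}$ of \emph{points}, the set $J=\{1,\ldots,\lfloor n/2\rfloor\}$ of \emph{lengths}, and the set $\Z_n$ of \emph{sums}. Their union is denoted by $V$, and its members are called \emph{elements}. A \emph{block} is a pair of points $\{a,b\}$ with $0<b-a\leq n/2$. We say that it \emph{contains} four elements: the points $a$ and $b$, the length $b-a$, and the sum $a+b\in\Z_n$.

\begin{defn}
A \emph{packing} is a set of blocks no two of which contain a common element. It \emph{covers} $X\subset I\cup J$ if $X$ is exactly the set of its points and lengths. Given $F\subset V$, an \emph{$F$-relative system} is a packing that contains no element of $F$ and covers $(I\cup J)\setminus F$.
\end{defn}

For odd $n$, a strong Skolem starter is an $F$-relative system in which $F$ consists of the point $n$ and the sum $0$. Note that a union of packings with no element in common is again a packing.

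We split $I\cup J$ into four \emph{classes}: odd points, even points, odd lengths and even lengths. For $X\subset I\cup J$, let $c(X)=(c_1,c_2,c_3,c_4)$ list the numbers of elements of $X$ in these classes. The points and the length of a block give one of the vectors
\[
\tau_1=(2,0,0,1),\qquad \tau_2=(0,2,0,1),\qquad \tau_3=(1,1,1,0),
\]
called the \emph{type} of the block. A type \emph{meets} a class if the corresponding entry is nonzero. We call $X$ \emph{balanced} if $c_1+c_2=2(c_3+c_4)$ and $c_1+c_3$ is even.

\begin{rem}\label{balanced}
Every set covered by a packing is balanced. If $X$ and $Y$ are disjoint and two of $X$, $Y$, $X\cup Y$ are balanced, then so is the third. If $X$ is balanced, then
\[
c(X)=\frac{c_1-c_3}{2}\,\tau_1+\frac{c_2-c_3}{2}\,\tau_2+c_3\,\tau_3,
\]
and the three coefficients are integers of absolute value at most $|X|$.
\end{rem}

\begin{lemma}\label{count}
\begin{enumerate}
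\item Every element lies in at most $n$ blocks, and every sum lies in at most $n/2$ blocks. Two distinct elements lie together in at most two blocks.
\item Let $F\subset V$ with $|F|\leq n/100$, and let $v\in (I\cup J)\setminus F$. Then $v$ lies in at least $n/3$ blocks avoiding $F$, and in at least $n/5$ such blocks of each type that meets the class of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
A point together with a second point or a sum determines at most one block. A point and a length determine at most two. A length $d$ and a sum $s$ determine at most two, since the smaller point $a$ satisfies $2a\equiv s-d\pmod n$. The other bounds in (1) are immediate.

Every point lies in a block of each length, and a block of length $d$ may start at any point of $\{1,\ldots,n-d\}$. Hence $v$ lies in at least $\lfloor n/2\rfloor$ blocks, and in at least $\lfloor n/4\rfloor$ blocks of each type that meets its class. By (1), at most $2|F|$ of the blocks through $v$ contain an element of $F$. This proves (2).
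\end{proof}

For a real function $w$ on a set of blocks, the \emph{load} $w(v)$ of an element $v$ is the sum of $w$ over the blocks containing $v$, and the \emph{size} of $w$ is the sum of all its values. We call $w$ a \emph{fractional packing} if it is nonnegative and all loads are at most $1$.

Apart from Chernoff's bound, we use two results from the literature. The first is the fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[\cite{Ka96}]\label{kahn}
For every $\gamma>0$ there is $\alpha>0$ with the following property. Let $w$ be a nonnegative function on the edges of a $4$-uniform hypergraph. Suppose that the edges through any vertex have total weight at most $1$, and that the edges through any two distinct vertices have total weight at most $\alpha$. Then the hypergraph has a matching with at least $(1-\gamma)\sum_e w(e)$ edges.
\end{theorem}

\begin{lemma}[\cite{Mo19}]\label{template}
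There are constants $\Delta\geq 1$ and $m_0$ such that, for every $m\geq m_0$, there is a bipartite graph of maximum degree at most $\Delta$, with parts $T$ and $B\cup C$, having the following properties. The sets $B$ and $C$ are disjoint, $|T|=3m$ and $|B|=|C|=2m$. For every $C'\subset C$ with $|C'|=m$, there is a perfect matching between $T$ and $B\cup C'$.
\end{lemma}

We now describe the switches. Let $x$ and $x'$ be distinct points of the same parity. For a point $b$ of that parity, put $a=(x+b)/2$ and $a'=(x'+b)/2$, and set
\[
S(x)=\big\{\{x,a\},\{a',b\}\big\},\qquad S(x')=\big\{\{x',a'\},\{a,b\}\big\}.
\]
Since $x,a,b$ and $x',a',b$ are arithmetic progressions, $S(x)$ and $S(x')$ have the same lengths. These are $|x-b|/2$ and $|x'-b|/2$, both smaller than $n/2$.

\begin{defn}
If the points $x,x',a,a',b$ are distinct and both $S(x)$ and $S(x')$ are packings, we call $(S(x),S(x'))$ the \emph{switch} for $x,x'$ with \emph{pivot} $b$. Its \emph{interior} is the set of elements other than $x$ and $x'$ that are contained in its four blocks.
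\end{defn}

The interior consists of three points, two lengths and at most four sums. If $W$ is the set of its points and lengths, then $S(x)$ covers $W\cup\{x\}$ and $S(x')$ covers $W\cup\{x'\}$.

\begin{lemma}\label{switch}
Let $x,x'$ be distinct points of the same parity, and let $F\subset V$ with $|F|\leq n/40$. There are at least $n/3$ switches for $x,x'$ whose interior avoids $F$.
\end{lemma}
\begin{proof}
There are at least $(n-1)/2$ choices for $b$. The five points are distinct unless $b\in\{x,x',2x'-x,2x-x'\}$, and the two lengths are distinct unless $b=(x+x')/2$. The two sums of $S(x)$ are distinct unless $b\equiv(3x-x')/2\pmod n$, and similarly for $S(x')$. Thus at most seven choices fail to give a switch.

A given point is one of $a,a',b$ for at most three choices of $b$, and a given length occurs for at most four. The four sums are
\[
\frac{3x+b}{2},\qquad \frac{3x'+b}{2},\qquad \frac{x+3b}{2},\qquad \frac{x'+3b}{2}.
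\]
As $b$ varies, each of the first two takes a given value modulo $n$ at most once, and each of the last two at most twice. So every element of $F$ rules out at most six choices, and $(n-1)/2-7-6n/40\geq n/3$.
\end{proof}

\begin{lemma}\label{absorber}
Let $Q=\{x,y,d\}$ be a balanced set consisting of two points and one length, and let $F\subset V$ with $|F|\leq n/50$. There are a set $A\subset V\setminus(F\cup Q)$ with $|A|\leq 21$, and two packings $M^-$ and $M^+$ with all their sums in $A$, such that $M^-$ covers $A\cap(I\cup J)$ and $M^+$ covers $(A\cap(I\cup J))\cup Q$.
\end{lemma}
\begin{proof}
There are at least $\lfloor n/4\rfloor$ blocks $\{x',y'\}$ with $y'=x'+d$ and $x'\equiv x\pmod 2$. By Lemma \ref{count}, we can choose one whose points and sum avoid $F\cup Q$. Since $x+y+d$ is even, we also have $y'\equiv y\pmod 2$.

By Lemma \ref{switch}, choose a switch for $x,x'$ and then a switch for $y,y'$, each with interior avoiding $F$, $Q$ and all the elements chosen before. Let $A$ consist of $x'$, $y'$, the sum $x'+y'$ and the two interiors. The required packings are
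\[
M^-=S(x')\cup S(y'),\qquad M^+=S(x)\cup S(y)\cup\big\{\{x',y'\}\big\}. \qedhere
\]
\end{proof}

We call $A$ an \emph{absorber} for $Q$.

\section{The existence of an $F$-relative system}\label{sec:3}
By Remark \ref{balanced}, an $F$-relative system can exist only if $(I\cup J)\setminus F$ is balanced. Here we show that nothing else is needed when $F$ is small. The proof occupies Sections \ref{sec:3.1} and \ref{sec:3.2}.

\begin{theorem}\label{relative}
Let $n$ be sufficiently large, and let $F\subset V$ with $|F|\leq 10^{-8}n$. There is an $F$-relative system if and only if $(I\cup J)\setminus F$ is balanced.
\end{theorem}

\subsection{Covering almost all points and lengths}\label{sec:3.1}
Give weight $1/2$ to each pair $\{t,2t\}$ and to each of its reflections $\{n-2t,n-t\}$. This loads the points and the lengths evenly, but it is supported on very few blocks. The next lemma moves a fixed share of the weight onto all the blocks while keeping the loads almost unchanged.

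\begin{lemma}\label{base}
There is a fractional packing $w_0$ of size $n/2-o(n)$ such that every sum has load at most $4/5$, and every block $e$ satisfies
\[
\frac{1}{60n}\leq w_0(e)\leq \frac{2}{\sqrt n}.
\]
\end{lemma}
\begin{proof}
For real numbers $0<\xi<\eta\leq 4$ with $\eta-\xi\leq 2$, define $\kappa(\xi,\eta)$ by the following table, which lists all possible cases.
\[
\begin{array}{c|c}
(\lceil\xi\rceil,\lceil\eta\rceil,\lceil\eta-\xi\rceil) & \kappa(\xi,\eta)\\ \hline
(1,1,1),\ (4,4,1) & 3\\
(2,2,1),\ (3,3,1) & 1\\
(1,2,1),\ (3,4,1) & 5\\
(2,3,1) & 2\\
(1,2,2),\ (3,4,2) & 5\\
(2,3,2) & 10\\
(1,3,2),\ (2,4,2) & 4
\end{array}
\]
Set $\kappa=0$ elsewhere, and let
\[
g(\theta)=\int\kappa(\xi,\xi+\theta)\,d\xi,\qquad
\varphi(\xi)=\int\big(\kappa(\xi,\eta)+\kappa(\eta,\xi)\big)\,d\eta.
\]
From the table we obtain
\begin{align*}
g(\theta)&=
\begin{cases}
(3+1+1+3)(1-\theta)+(5+2+5)\theta=8+4\theta & \text{on $(0,1]$},\\
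(5+10+5)(2-\theta)+(4+4)(\theta-1)=32-12\theta & \text{on $(1,2]$},
\end{cases}\\
\varphi(\xi)&=
\begin{cases}
(3+5)(1-\xi)+(3+5+4)\xi=8+4\xi & \text{on $(0,1)$},\\
(1+10+5)(2-\xi)+(2+4+1+5)(\xi-1)=20-4\xi & \text{on $(1,2)$}.
\end{cases}
\end{align*}
By the symmetry of the table, $\varphi(4-\xi)=\varphi(\xi)$ for non-integral $\xi$. For $0<\xi<2$ we have $g(\xi/2)+g(2-\xi/2)=16+8\xi$. Therefore
\begin{equation}\label{identity}
\varphi(\xi)=\tfrac12\, g(\xi)+\tfrac14\, g(\xi/2)+\tfrac14\, g(2-\xi/2)
\qquad (0<\xi<2,\ \xi\neq 1).
\end{equation}

Put $h=\lfloor\sqrt n\rfloor$, and call a point \emph{exceptional} if it is within distance $3h$ of an integer multiple of $n/4$. For a block $e=\{a,b\}$ with $a<b$, let
\[
w'(e)=\frac{\kappa(4a/n,\,4b/n)}{50n},\qquad\text{so that}\qquad \frac1{50n}\leq w'(e)\leq\frac1{5n}.
\]
Under $w'$, the length $t$ has load $g(4t/n)/200+O(1/n)$, and a non-exceptional point $y$ has load $\varphi(4y/n)/200+O(1/n)$. By Lemma \ref{count}, every point has load at most $1/5$ and every sum has load at most $1/10$.

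Next, let $f=\frac12-\frac{g}{400}$, so that $0<f\leq\frac12$. For all integers $1\leq t\leq n/2-h$ and $1\leq j\leq h$, give weight $f(4t/n)/h$ to each of the blocks
\[
\{t+j,\ 2t+j\}\qquad\text{and}\qquad\{n-2t-j,\ n-t-j\}.
\]
Let $w''$ be the resulting function, weights being added when two of these blocks coincide. Then $w''(e)\leq 1/h$ for every block $e$. We compute the loads of $w''$.

A length $t\leq n/2-h$ has load $2f(4t/n)=1-g(4t/n)/200$. The other lengths have load $0$.

Let $y<n/2$ be a non-exceptional point, and put $\xi=4y/n$. It occurs $h$ times as $t+j$, and $h/2+O(1)$ times as each of $2t+j$ and $n-2t-j$. It never occurs as $n-t-j$. By \eqref{identity}, its load is
\[
f(\xi)+\tfrac12 f(\xi/2)+\tfrac12 f(2-\xi/2)+o(1)=1-\frac{\varphi(\xi)}{200}+o(1).
\]
The reflection $y\mapsto n-y$ gives the same final expression for non-exceptional $y>n/2$. Every point, exceptional or not, has load at most $2$.

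The sums of the above blocks, computed in $\Z$, are $3t+2j$ and $2n-3t-2j$, and they lie between $0$ and $2n$. Thus a given sum modulo $n$ arises from at most four values of $3t+2j$, counted with multiplicity. Each value arises from at most $h/3+1$ choices of $(t,j)$. Hence every sum has load at most $2/3+o(1)$.

It follows that $w'+w''$ has size $n/2-o(n)$. Now replace $w''$ by $0$ on all blocks containing an exceptional point, which reduces the size by $O(\sqrt n)$. After this change, $w'+w''$ has load at most $1+o(1)$ on every point and length, and at most $4/5$ on every sum. Multiplying it by a suitable factor $1-o(1)$, not exceeding $1$, gives $w_0$.
\end{proof}

Removing the blocks that meet $F$ disturbs the loads of $w_0$. Small disturbances can be repaired by the switches. Local corrections of this kind are familiar from fractional graph decompositions; see \cite{BKLMO17}.

\begin{lemma}\label{correct}
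Let $F\subset V$ with $|F|\leq n/100$, and put $X=(I\cup J)\setminus F$. Let $r$ be a real function on $X$ such that $|r|\leq\lambda$ and
\begin{equation}\label{total}
\sum_{x\in X\cap I}r(x)=2\sum_{d\in X\cap J}r(d).
\end{equation}
Then there is a real function $z$ on the blocks avoiding $F$ such that $z(v)=r(v)$ for all $v\in X$, and $|z(e)|\leq 4000\lambda/n$ for all blocks $e$ avoiding $F$.
\end{lemma}
\begin{proof}
All blocks in this proof avoid $F$. We construct $z$ as a sum $z_1+z_2+z_3$, using Lemma \ref{count} throughout.

For each length $d\in X$, let $z_1$ distribute $r(d)$ equally among the blocks of length $d$. Then $|z_1(e)|\leq 3\lambda/n$. The function $r_1(v)=r(v)-z_1(v)$ vanishes on the lengths and satisfies $|r_1|\leq 4\lambda$. By \eqref{total}, its sum over the points of $X$ is $0$.

Let $\rho$ be the sum of $r_1$ over the odd points of $X$, so that $|\rho|\leq 4\lambda n$. Let $N\geq n/5$ be the number of even lengths in $X$. For each such length, let $z_2$ distribute $\rho/(2N)$ equally among its blocks of type $\tau_1$, and $-\rho/(2N)$ equally among its blocks of type $\tau_2$. Then $|z_2(e)|\leq 50\lambda/n$. The function $r_2(v)=r_1(v)-z_2(v)$ vanishes on the lengths and satisfies $|r_2|\leq 54\lambda$. It has sum $0$ on each of the two classes of points of $X$.

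Let $P$ be one of these two classes, so that $|P|\geq n/3$. For each ordered pair of distinct points $x,x'\in P$, let $N(x,x')$ be the number of switches for $x,x'$ whose interior avoids $F$. By Lemma \ref{switch}, $N(x,x')\geq n/3$. For each of these switches, add
\[
\frac{r_2(x)}{|P|\,N(x,x')}
\]
to the two blocks of $S(x)$, and subtract the same amount from the two blocks of $S(x')$. Let $z_3$ be the total over both classes.

The pair $(x,x')$ contributes $r_2(x)/|P|$ to the load of $x$ and $-r_2(x)/|P|$ to the load of $x'$. It contributes nothing to any other point or length. Since $r_2$ has sum $0$ on $P$, we get $z_3(v)=r_2(v)$ for all $v\in X$.

A given block can be one of $\{x,a\}$, $\{a',b\}$, $\{x',a'\}$, $\{a,b\}$ in eight ways, counting the order of its points. Each way determines $b$ and one of $x,x'$. Hence the block occurs for at most $8n$ triples $(x,x',b)$, and
\[
|z_3(e)|\leq 8n\cdot\frac{54\lambda}{(n/3)^2}=\frac{3888\lambda}{n}.
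\]
Since $3+50+3888<4000$, the result follows.
\end{proof}

In the next statement the bound on $|F|$ does not depend on $\gamma$. This is what allows us to place the absorbers inside $F$ later.

\begin{prop}\label{almost}
Let $\gamma>0$, and let $n$ be sufficiently large in terms of $\gamma$. Suppose that $F\subset V$, that $|F|\leq 10^{-7}n$, and that $X=(I\cup J)\setminus F$ is balanced. Then there is a packing that avoids $F$ and contains all but at most $\gamma n$ elements of $X$.
\end{prop}
\begin{proof}
Put $\varepsilon=10^{-7}$. Let $w_1$ be the restriction of $w_0$ to the blocks avoiding $F$; only these blocks are used below. Since all loads of $w_0$ are at most $1$, the size of $w_1$ is at least $n/2-\varepsilon n-o(n)$. Each block contains three elements of $X$, and $|X|\leq 3n/2$. Therefore the nonnegative numbers $\delta(v)=1-w_1(v)$ satisfy
\[
\sum_{v\in X}\delta(v)\leq 3\varepsilon n+o(n)\leq 4\varepsilon n.
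\]

For each $v\in X$, distribute an additional weight $\delta(v)$ equally among the blocks through $v$, and call the result $w_2$. By Lemma \ref{count}, the distribution at $v$ adds at most $6\delta(v)/n$ to the load of any other element. Hence
\[
1\leq w_2(v)\leq 1+24\varepsilon\qquad (v\in X),
\]
and every sum has load at most $4/5+24\varepsilon$. The weight of each block has increased by at most $9/n$.

Since $|X\cap I|=2|X\cap J|$, and every block has two points and one length, the function $r(v)=1-w_2(v)$ satisfies \eqref{total}. Apply Lemma \ref{correct} with $\lambda=24\varepsilon$, and put $w=w_2+z$. We have $|z(e)|<1/(100n)$, while $w_2(e)\geq 1/(60n)$. Hence $w$ is nonnegative. Every element of $X$ has load exactly $1$ under $w$, and every sum has load at most $4/5+24\varepsilon+1/200<1$.

Thus $w$ is a fractional packing of size $|X\cap J|$. Its values are $O(n^{-1/2})$. By Lemma \ref{count}, the blocks through any two distinct elements therefore have total weight $O(n^{-1/2})$. Regard the blocks as the edges of a $4$-uniform hypergraph on $V\setminus F$, and apply Theorem \ref{kahn} with $\gamma/2$ in place of $\gamma$. We obtain a packing with at least $(1-\gamma/2)|X\cap J|$ blocks. It misses at most $\frac32\gamma|X\cap J|\leq\gamma n$ elements of $X$.
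\end{proof}

\subsection{Covering the remaining points and lengths}\label{sec:3.2}
In this subsection we fix $F\subset V$ such that $|F|\leq 10^{-8}n$ and $X=(I\cup J)\setminus F$ is balanced. With $\Delta$ as in Lemma \ref{template}, put
\[
p=\frac{10^{-8}}{216\Delta},\qquad k=\left\lfloor\frac{p^3n}{2000}\right\rfloor,
\]
and
\[
(k_1,k_2,k_3,k_4)=k(\tau_1+\tau_2+\tau_3)=(3k,3k,k,2k).
\]
We first reserve a set $R$ that can be used to cover any few points and lengths. We then construct a set $A$ that takes care of the unused part of $R$.

\begin{lemma}\label{reservoir}
There is a set $R\subset V\setminus F$ with the following properties:
\begin{enumerate}
\item $|R|\leq 3pn$, and $R$ has at least $pn/5$ elements in each class;
\item for every $v\in X$ and every type that meets the class of $v$, there are at least $p^3n/40$ blocks of that type through $v$ whose other elements lie in $R$, no two of which share an element other than $v$.
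\end{enumerate}
\end{lemma}
\begin{proof}
Put each element of $V\setminus F$ into $R$ independently with probability $p$. We have $|V|\leq 5n/2$, and each class has at least $0.24n$ elements outside $F$. By Chernoff's bound, (1) holds with probability $1-o(1)$.

Fix $v$ and a type as in (2). By Lemma \ref{count}, there are at least $n/5$ blocks of that type through $v$ that avoid $F$. Each of them shares an element other than $v$ with at most three of the others. We can therefore select at least $n/20$ of them that pairwise share only $v$. Each selected block has its other three elements in $R$ with probability $p^3$, and these events are independent. By Chernoff's bound, fewer than $p^3n/40$ of them occur with probability exponentially small in $n$. There are only $O(n)$ choices of $v$ and of the type, so (2) also holds with probability $1-o(1)$.
\end{proof}

We fix such a set $R$, and denote by $R_i$ its intersection with the $i$-th class.

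\begin{prop}\label{flexible}
There is a set $A\subset V\setminus(F\cup R)$ with $|A\cup R|\leq 10^{-8}n$ and the following property. For every $U\subset R\cap(I\cup J)$ with $c(U)=(k_1,k_2,k_3,k_4)$, there is a packing with all its sums in $A$ that covers
\[
\big((A\cup R)\cap(I\cup J)\big)\setminus U.
\]
\end{prop}
\begin{proof}
For $1\leq i\leq 4$, put $m_i=|R_i|-k_i$. Since $k_i\leq|R_i|/2$, we have $m_i\geq pn/10\geq m_0$ and $|R_i|\leq 2m_i$. Take the graph of Lemma \ref{template} for $m=m_i$, with parts $T_i$ and $B_i\cup C_i$. Delete vertices of $C_i$ until $|R_i|$ remain, and identify these with the elements of $R_i$. Call the resulting graph $\Gamma_i$.

We now choose elements of $V\setminus(F\cup R)$, never choosing the same element twice. First, for each $i$, identify $B_i$ with a set of $2m_i$ elements of the $i$-th class. Next, for each $t\in T_i$, choose a set $Q_t\subset I\cup J$ of two elements such that $c(Q_t\cup\{v\})$ is a type whenever $v\notin Q_t$ belongs to the $i$-th class. Finally, for each edge $tv$ of each $\Gamma_i$, where $t\in T_i$, use Lemma \ref{absorber} to choose an absorber for $Q_t\cup\{v\}$.

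Let $A$ be the set of all the chosen elements. Their number is at most
\[
\sum_{i=1}^4(2m_i+6m_i+21\cdot 3\Delta m_i)\leq 71\Delta\cdot 3pn.
\]
Hence $|A\cup R|\leq 216\Delta pn=10^{-8}n$. In particular, at most $2\cdot 10^{-8}n$ elements have to be avoided at any stage, so all the choices are possible.

Let $U$ be as in the statement. Since $|R_i\setminus U|=m_i$, the graph $\Gamma_i$ has a perfect matching between $T_i$ and $B_i\cup(R_i\setminus U)$. For each edge in one of these four matchings, take the packing $M^+$ of its absorber. For every other edge, take the packing $M^-$. The union of these packings contains, exactly once, each point and length of each absorber and each element of the sets $Q_t$, $B_i$ and $R_i\setminus U$. It contains no other point or length. Its sums lie in $A$, and they are distinct because the absorbers are pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
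Necessity follows from Remark \ref{balanced}. For sufficiency, let $R$ and $A$ be as above. Any set $U$ as in Proposition \ref{flexible} is balanced, and so is its complement in $(A\cup R)\cap(I\cup J)$, which is covered by a packing. By Remark \ref{balanced}, the set $X'=X\setminus(A\cup R)$ is balanced.

Apply Proposition \ref{almost} to $F\cup A\cup R$, with $\gamma=p^3/5000$. We obtain a packing $M_1$ that avoids $F\cup A\cup R$ and covers $X'\setminus L$, where $L\subset X'$ and $|L|\leq\gamma n\leq k/2$. The set $L$ is balanced.

We next construct a packing $M_2$, one block at a time. It will have at most $7k$ blocks, and hence at most $28k<p^3n/40$ elements. So, by Lemma \ref{reservoir}(2), whenever $v\in X$ has not yet been used, there is a block through $v$ of any type meeting its class whose other elements are unused elements of $R$.

For each $v\in L$, add one such block to $M_2$. Let $U_0$ be the set of points and lengths of $R$ used so far. Then $|U_0|=2|L|\leq k$, and $U_0$ is balanced because $L$ and $L\cup U_0$ are. By Remark \ref{balanced},
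\[
c(U_0)=\lambda_1\tau_1+\lambda_2\tau_2+\lambda_3\tau_3
\]
for some integers $\lambda_j$ with $|\lambda_j|\leq k$.

For $j=1,2,3$, add to $M_2$ a further $k-\lambda_j$ blocks of type $\tau_j$ having all their elements in $R$. To find each of them, start from an unused element of $R$ in a class met by $\tau_j$. Such an element exists by Lemma \ref{reservoir}(1), since $28k<pn/5$. In total, $M_2$ has at most $k/2+6k\leq 7k$ blocks, as claimed.

The packing $M_2$ has its sums in $R$, and it covers $L\cup U$ for a set $U\subset R$ with $c(U)=k(\tau_1+\tau_2+\tau_3)$. Let $M_3$ be the packing that Proposition \ref{flexible} provides for $U$. The sums of $M_1$ lie outside $F\cup A\cup R$, those of $M_2$ lie in $R$, and those of $M_3$ lie in $A$. The three sets covered by these packings partition $X$. Hence $M_1\cup M_2\cup M_3$ is an $F$-relative system.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{frame}}\label{sec:4}
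We restate the main result before deducing it from Theorem \ref{relative}.

\medskip\noindent
\textbf{Theorem \ref{main}.}
\emph{There is an integer $n_0$ such that, for odd $n\geq n_0$, a strong Skolem starter of $\Z_n$ exists if and only if $n\equiv 1,3\pmod 8$. For these orders, any set of at most $10^{-9}n$ disjoint pairs in $\{1,\ldots,n-1\}$, with distinct differences smaller than $n/2$ and with distinct nonzero sums modulo $n$, is contained in a strong Skolem starter.}

\begin{proof}
Let $n=2q+1$, and let $F_0$ consist of the point $n$ and the sum $0$. The strong Skolem starters of $\Z_n$ are precisely the $F_0$-relative systems. The set $(I\cup J)\setminus F_0$ has $2q$ points and $q$ lengths, and $q+\lceil q/2\rceil$ of its elements are odd. It is therefore balanced if and only if $q\equiv 0,1\pmod 4$, that is, $n\equiv 1,3\pmod 8$. This proves necessity.

Conversely, suppose that $n\equiv 1,3\pmod 8$, and let $M$ be a possibly empty set of pairs as in the statement. Then $M$ is a packing avoiding $F_0$. Let $F$ consist of $F_0$ and all the elements contained in the blocks of $M$. We have $|F|\leq 4\cdot 10^{-9}n+2\leq 10^{-8}n$, and $(I\cup J)\setminus F$ is balanced by Remark \ref{balanced}. Theorem \ref{relative} gives an $F$-relative system. Its union with $M$ is a strong Skolem starter.
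\end{proof}

\begin{proof}[Proof of Theorem \ref{frame}]
We represent $\Z_n$ by $I$. Suppose first that $n$ is even and that there is a strong starter relative to $\Omega$. A pair with difference $n/2$ would cover this element twice, so $n/2\in\Omega$. Let $\nu$ be the number of odd elements of $\Z_n\setminus\Omega$. Exactly $\nu/2$ pairs have odd difference, and each of them contains one odd element. The other $\nu/2$ odd elements are paired with one another. Hence $4$ divides $\nu$.

Conversely, assume (1) or (2). Let $F$ consist of the points, lengths and sums that belong to $\Omega$ modulo $n$, and put $X=(I\cup J)\setminus F$. Then $|F|\leq 3|\Omega|$, and $X$ has twice as many points as lengths. Every $F$-relative system is a strong starter relative to $\Omega$. In case (2), the set $X$ has $\nu$ odd points and $\nu/2$ odd lengths. It is therefore balanced, and Theorem \ref{relative} applies.

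In case (1), we are done in the same way if $X$ is balanced. Otherwise, choose an integer $1\leq a\leq n/5$ outside $\Omega$. Then choose an integer $3n/4\leq b<n$ such that $b$, $b-a$ and $a+b$ lie outside $\Omega$ modulo $n$; this excludes at most $3|\Omega|$ values of $b$. The length $d=n-(b-a)$ belongs to $X$, and $a+b+d$ is odd. Hence $X\setminus\{a,b,d\}$ is balanced. Add to $F$ the points $a,b$, the length $d$ and the sum $a+b$, and apply Theorem \ref{relative}. The resulting system, together with the pair $\{a,b\}$, is a strong starter relative to $\Omega$.

Finally, let $n=hu$ and $\Omega=u\Z_n$. If $u$ exceeds a suitable absolute constant, then $n$ is sufficiently large and $|\Omega|\leq 10^{-9}n$. For even $n$, we have $n/2\in\Omega$ if and only if $h$ is even. In that case $\nu=hu/2$ when $u$ is even, and $\nu=h(u-1)/2$ when $u$ is odd. Thus $4$ divides $\nu$ if and only if $h\equiv 0\pmod 4$ or $u\equiv 0,1\pmod 4$.
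\end{proof}

\begin{rem}
For large $n\equiv 1,3\pmod 8$, there are at least $(n/3)^{\ell}$ strong Skolem starters of $\Z_n$, where $\ell=\lfloor 10^{-9}n\rfloor$. Indeed, choose blocks of lengths $1,\ldots,\ell$ in turn, each avoiding $F_0$ and the elements already used. By Lemma \ref{count}, there are at least $n/3$ choices at each step. By Theorem \ref{main}, every outcome can be completed, and different outcomes have different completions.
\end{rem}

\end{document}
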